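# Densities of ultraproducts of Boolean algebras via generic gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koppelberg and Shelah showed by forcing that the algebraic and topological densities of Boolean algebras need not commute with ultraproducts. We give a short proof of their theorem at full strength. We add almost increasing chains of partial functions that no total function almost extends, and take the fields of sets generated by the corresponding subcubes. One computation then gives both densities, for the factors and for all their ultraproducts.

## 1. Introduction

For a Boolean algebra $A$, the *algebraic density* $\pi(A)$ is the least size of a dense subset of $A\setminus\{0\}$. The *topological density* $d(A)$ is the least number of ultrafilters covering $A\setminus\{0\}$, that is, the density of the Stone space. Clearly $d(A)\le\pi(A)\le|A|$. A forcing is *$\mu$-complete* if every decreasing sequence of length less than $\mu$ has a lower bound.

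The following theorem answered Problems 9 and 12 of Monk [8].

**Theorem A** (Koppelberg–Shelah [5]). *Let $\kappa<\mu=\operatorname{cf}\mu$, and let $\lambda_\alpha>\mu^{<\mu}$ be regular for $\alpha<\kappa$. Let $D$ be an ultrafilter on $\kappa$ such that the cofinality of $\prod_\alpha\lambda_\alpha/D$ is less than its cardinality. Then there is a forcing $\mathbb R$ with the following properties.*

*(a) $\mathbb R$ is $\mu$-complete and $(\mu^{<\mu})^+$-c.c. Hence it preserves cardinalities and cofinalities outside $[\mu^+,\mu^{<\mu}]$.*

*(b) In every $\mathbb R$-generic extension there are Boolean algebras $A_\alpha$ with $|A_\alpha|=\pi(A_\alpha)=d(A_\alpha)=\lambda_\alpha$ such that $A=\prod_\alpha A_\alpha/D$ satisfies*
$$
d(A)\le\pi(A)=\operatorname{cf}\Big(\prod_\alpha\lambda_\alpha/D\Big)<\Big|\prod_\alpha\lambda_\alpha/D\Big|
=\Big|\prod_\alpha\pi(A_\alpha)/D\Big|=\Big|\prod_\alpha d(A_\alpha)/D\Big|.
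$$

The arXiv version of [5] prints the interval in (a) as half-open. The right endpoint is meant to be included, since the forcing in [5, 7.1] begins by collapsing $\mu^{<\mu}$ to $\mu$.

**Previous work.** The only earlier proof of Theorem A that I know is the original one [5, §§2–7]. It presents algebras by generic generators and relations, and amalgamates conditions using a calculus of derivations. It computes $\pi$ through an auxiliary first-order theory and $d$ by thinning stationary sets. The forcing is a collapse followed by a product. A further argument using pcf theory shows that $d(A)=\pi(A)$ [5, 7.2].

Rosłanowski and Shelah [9, §2] later showed in ZFC that $d$ can fail to commute with ultraproducts. That result does not cover $\pi$. Indeed, under the Singular Cardinal Hypothesis, $\pi$ commutes with ultraproducts over $\kappa$ whose factors have algebraic density greater than $2^\kappa$ [5, 1.1].

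**What is new.** We give a different construction, with a direct proof of the following statement.

**Theorem 1.** *Let $\kappa<\mu$ be infinite cardinals with $\mu$ regular, let $\nu=\mu^{<\mu}$, and let $\lambda_\alpha>\nu$ be regular for $\alpha<\kappa$. There is a $\mu$-complete, $\nu^+$-c.c. forcing which adds Boolean algebras $A_\alpha$ of size $\lambda_\alpha$ such that, for every ultrafilter $D$ on $\kappa$ in the extension,*
$$
d\Big(\prod_\alpha A_\alpha/D\Big)=\pi\Big(\prod_\alpha A_\alpha/D\Big)=\operatorname{cf}\Big(\prod_\alpha\lambda_\alpha/D\Big).
$$

Principal ultrafilters give the densities of the factors, so these need no separate argument. Theorem 1 yields both Theorem A and its sharpening [5, 7.2]. The forcing has one step, conditions are amalgamated by taking unions, and the algebras are explicit fields of sets. We use only basic forcing theory and the $\Delta$-system lemma [6]. No stationary sets or pcf theory are needed.

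**Sources of the ideas.** The forcing is a variant of Hechler's forcing for adding a tower [4]. For related constructions of chains and gaps, see [7, 2]. Bell [1] used gaps to build non-separable compact spaces. Borodulin-Nadzieja and Plebanek [3, §3] used algebras generated by almost decreasing closed subsets of $2^\omega$, with an argument similar to our Lemma 3. The idea of bounding $\pi$ by attaching a small family to each member of a cofinal set comes from [5, 2.1].

**Notation.** Fix cardinals as in Theorem 1. Write $\Pi=\prod_{\alpha<\kappa}\lambda_\alpha$, and let $\Sigma$ be the set of binary sequences of length less than $\mu$. On $\Pi$, the symbol $\le$ denotes the pointwise order and $\le_D$ the order modulo $D$. Since $\mu$ is regular, $\nu^{<\mu}=\nu$. In particular $|\Sigma^\kappa|\le\nu$. The letter $\nu$ always denotes the ordinal computed in the ground model $V$.

## 2. The forcing

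Let $I=\{(\alpha,i):\alpha<\kappa,\ i<\lambda_\alpha\}$. Order $I$ as a disjoint union of chains: $(\alpha,i)<(\beta,j)$ if and only if $\alpha=\beta$ and $i<j$.

A condition $p\in\mathbb R$ consists of a set of *rows* $F_p\subseteq I$ of size less than $\mu$, a *width* $\delta_p<\mu$, and a matrix
$$p:F_p\times\delta_p\to\{0,1,*\}.$$
The symbol $*$ means "undefined". We put $q\le p$ if $F_q\supseteq F_p$, $\delta_q\ge\delta_p$, the matrix $q$ extends $p$, and
$$
q(x,\xi)\in\{*,\,q(y,\xi)\}\qquad\text{for all } x<y \text{ in } F_p \text{ and all } \xi\in[\delta_p,\delta_q).\tag{1}
$$
Thus, in a new column, a digit in an old row must be copied to all higher old rows. This relation is transitive. Any condition can be extended by adding fewer than $\mu$ arbitrary rows, or fewer than $\mu$ columns filled with $*$.

The union of a decreasing sequence of length less than $\mu$ is a lower bound for it. So $\mathbb R$ is $\mu$-complete.

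Suppose $\nu^+$ conditions are given. Since $\nu^{<\mu}=\nu$, the $\Delta$-system lemma gives $\nu^+$ of them with the same width whose row sets form a $\Delta$-system. There are at most $\nu$ matrices of that width on the root, so two of these conditions agree there. Their union extends both, as (1) is vacuous when no columns are added. So $\mathbb R$ is $\nu^+$-c.c.

Let $K\subseteq\mathbb R$ be generic. By $\mu$-completeness, the sets $\mathcal P(\kappa)$, $\Pi$, $\Sigma$ and $\Sigma^\kappa$ are the same in $V$ and $V[K]$. The cardinals $\mu$ and $\lambda_\alpha$ remain regular. The union of the matrices in $K$ is defined on all of $I\times\mu$. We read its row $(\alpha,i)$ as a partial function $f_{\alpha,i}$ from $\mu$ to $2$.

**Lemma 2.** *The following hold in $V[K]$.*

*(i) If $i\le j<\lambda_\alpha$, then $f_{\alpha,i}\restriction[\delta,\mu)\subseteq f_{\alpha,j}$ for some $\delta<\mu$.*

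*(ii) For every $h:\mu\to2$ there is $g_h\in\Pi$ such that, for every $g\ge g_h$ in $\Pi$, some $\xi<\mu$ satisfies*
$$f_{\alpha,g(\alpha)}(\xi)=1-h(\xi)\qquad\text{for all }\alpha<\kappa.\tag{2}$$

*Proof.* (i) Take $p\in K$ containing both rows. By (1), $\delta=\delta_p$ works.

(ii) Work in $V$ with a name $\dot h$ for $h$ that is forced to be a function from $\mu$ to $2$. For each $\xi<\mu$ choose a maximal antichain $W_\xi$ of conditions deciding $\dot h(\xi)$. Altogether these conditions use at most $\nu$ rows. Since each $\lambda_\alpha>\nu$ is regular, there is $g_h\in\Pi$ such that none of these rows lies in the upward closed set
$$T=\{(\alpha,i)\in I: i\ge g_h(\alpha)\}.$$
Fix $g\ge g_h$ in $\Pi$. It suffices to show that densely many conditions force (2) for some $\xi$.

Let $p$ be any condition. Since $\kappa<\mu$, we may assume that $(\alpha,g(\alpha))\in F_p$ for all $\alpha$. Put $\xi=\delta_p$. Extend $p$ by filling column $\xi$ with $*$, and extend further to a condition $q$ lying below some $r\in W_\xi$. Say $r\Vdash\dot h(\xi)=e$.

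Let $q'$ be obtained from $q$ by overwriting the entry $(x,\xi)$ with $1-e$ for every $x\in F_q\cap T$. Then:

- $q'\le r$, because the relation $q\le r$ involves only entries in the rows $F_r$, and $F_r\cap T=\emptyset$.
- $q'\le p$, because only the new column $\xi$ has changed. On $F_p$ this column is now $1-e$ inside $T$ and $*$ outside $T$. It satisfies (1) since $T$ is upward closed.

Thus $q'$ extends $p$ and forces $\dot h(\xi)=e$. Each row $(\alpha,g(\alpha))$ lies in $F_p\cap T$, so $q'$ forces (2). ∎

## 3. The algebras

Work in $V[K]$. For $(\alpha,i)\in I$ and $s\in\Sigma$ of length $\delta$, define the nonempty set
$$C_{\alpha,i}(s)=\{h\in{}^\mu2:\ h\supseteq s\ \text{ and }\ h\supseteq f_{\alpha,i}\restriction[\delta,\mu)\}.$$
For $\xi<\mu$ and $e<2$, put $E_\xi^e=\{h\in{}^\mu 2:h(\xi)=e\}$.

Let $A_\alpha$ be the Boolean algebra of subsets of ${}^\mu2$ generated by all the sets $E_\xi^e$ and all the sets $C_{\alpha,i}(s)$ with $i<\lambda_\alpha$ and $s\in\Sigma$. Then $|A_\alpha|\le\lambda_\alpha$.

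**Lemma 3.** *If $a\in A_\alpha$ is nonempty, then for every sufficiently large $j<\lambda_\alpha$ there is $s\in\Sigma$ with $C_{\alpha,j}(s)\subseteq a$.*

*Proof.* Write $a$ as a Boolean combination of finitely many generators. Let $j$ be at least as large as every index $i$ occurring in them, and fix $h\in a$. We claim that, for each of these generators $b$ and all large $\delta<\mu$, the set $C_{\alpha,j}(h\restriction\delta)$ is contained in $b$ if $h\in b$, and is disjoint from $b$ if $h\notin b$.

If $b=E_\xi^e$, or if $h\notin b$, then a single value of $h$ settles membership in $b$. Any $\delta$ beyond that coordinate works.

Otherwise $h\in b=C_{\alpha,i}(t)$. By Lemma 2(i), for all large $\delta\ge\operatorname{dom}t$ we have $f_{\alpha,i}\restriction[\delta,\mu)\subseteq f_{\alpha,j}$. A member of $C_{\alpha,j}(h\restriction\delta)$ then meets the requirements of $b$ below $\delta$, because there it agrees with $h$. It meets them from $\delta$ on, because there it extends $f_{\alpha,j}$. This proves the claim.

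So for large $\delta$, every member of $C_{\alpha,j}(h\restriction\delta)$ belongs to exactly the same generators in our finite list as $h$ does. It therefore belongs to $a$. ∎

## 4. Proofs of the theorems

*Proof of Theorem 1.* In $V[K]$, let $D$ be any ultrafilter on $\kappa$. Put $A=\prod_\alpha A_\alpha/D$ and $\theta=\operatorname{cf}(\Pi/D)$. Write $[a_\alpha]$ for the class of $(a_\alpha)_{\alpha<\kappa}$ in $A$. Any $|\nu|$ members of $\Pi$ have a strict pointwise upper bound, so $\theta>\nu$.

**Upper bound: $\pi(A)\le\theta$.** Choose $\Gamma\subseteq\Pi$ of size $\theta$ and cofinal modulo $D$. Consider the nonzero elements
$$[C_{\alpha,g(\alpha)}(s_\alpha)],\qquad g\in\Gamma,\quad (s_\alpha)_{\alpha<\kappa}\in\Sigma^\kappa.$$
There are at most $\theta\cdot|\nu|=\theta$ of them. To see that they are dense, let $[a_\alpha]\neq0$, where we may assume that every $a_\alpha$ is nonempty. Choose $g\in\Gamma$ that dominates, modulo $D$, the thresholds given by Lemma 3 for the sets $a_\alpha$. For $D$-almost all $\alpha$ there is then $s_\alpha$ with $C_{\alpha,g(\alpha)}(s_\alpha)\subseteq a_\alpha$. Choosing the other $s_\alpha$ arbitrarily gives an element of our family below $[a_\alpha]$.

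**Lower bound: $d(A)\ge\theta$.** Let $\mathcal U$ be a family of fewer than $\theta$ ultrafilters on $A$. For each $\xi$, the constant sequences $E^0_\xi$ and $E^1_\xi$ give complementary elements of $A$. So each $U\in\mathcal U$ determines a function $h_U:\mu\to2$ by
$$[E_\xi^{h_U(\xi)}]\in U.$$
Since $|\mathcal U|<\theta$, there is $g\in\Pi$ with $g\ge_D g_{h_U}$ for all $U\in\mathcal U$. We show that the nonzero element
$$c=[C_{\alpha,g(\alpha)}(\emptyset)]$$
belongs to no member of $\mathcal U$.

Fix $U\in\mathcal U$. Changing $g$ outside a set in $D$ does not change $c$, so we may assume $g\ge g_{h_U}$. Lemma 2(ii) gives $\xi<\mu$ such that $C_{\alpha,g(\alpha)}(\emptyset)$ is disjoint from $E_\xi^{h_U(\xi)}$ for every $\alpha$. Thus $c$ is disjoint from a member of $U$, and $c\notin U$.

The two bounds give $d(A)=\pi(A)=\theta$. Taking $D$ principal at $\alpha$ gives $d(A_\alpha)=\pi(A_\alpha)=\lambda_\alpha$, and hence also $|A_\alpha|=\lambda_\alpha$. ∎

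*Proof of Theorem A.* The hypothesis makes $D$ nonprincipal, so $\kappa$ is infinite. Use the forcing and the algebras above. Clause (a) was proved in Section 2.

In $V[K]$, the given $D$ is still an ultrafilter and $\Pi/D$ is the same linear order as in $V$. Its cofinality and cardinality in $V$ both exceed $\nu$, because any $\nu$ members of $\Pi$ have a strict pointwise upper bound. By the $\nu^+$-c.c., both are preserved. Hence $\operatorname{cf}(\Pi/D)<|\Pi/D|$ still holds in $V[K]$. All other assertions of (b) follow from Theorem 1, applied to $D$ and to the principal ultrafilters. ∎
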